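\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
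\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unbounded groups of elliptic elements]{Unbounded groups of elliptic elements\\ in the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Urech, a group of elliptic elements of the complex plane Cremona group is bounded, preserves a rational fibration, or is a torsion group. We refine this to a necessary and sufficient description, valid over every algebraically closed field. In characteristic zero we show that the unbounded groups without invariant rational fibration are limits of conjugates of explicit toric groups, and we determine exactly which abstract groups occur. They have an abelian subgroup of index at most $4$, and this bound is optimal. In positive characteristic they can be simple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

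\subsection{Groups of elliptic elements}
Let $k$ be an algebraically closed field and $\Cr_2(k)$ the group of birational transformations of $\p^2_k$, written in affine coordinates $(x,y)$. A subgroup is \emph{bounded} if the degrees of its elements are bounded. An element is \emph{elliptic} if it generates a bounded subgroup.

A \emph{rational fibration} is a map $x\circ f\colon\p^2\dashrightarrow\p^1$ with $f\in\Cr_2(k)$, taken up to automorphisms of $\p^1$. If a group $G$ preserves a rational fibration $\pi$, its action on $\p^1$ has an image, the \emph{base group}, and a \emph{kernel} $G_\pi$. The kernel acts faithfully on the generic fibre, so it is a subgroup of $\PGL_2(k(t))$. The stabilizer of the fibration $x$ is the de Jonqui\`eres group $\J$. We start from the following result.

\begin{theorem}[{Urech \cite[Theorem 1.3]{Ure}}]\label{urech}
A group of elliptic elements of $\Cr_2(\mathbb C)$ is bounded, preserves a rational fibration, or is a torsion group.
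\end{theorem}

The bounded groups are described by Blanc's classification of maximal algebraic subgroups \cite{Bla}. Lonjou, Przytycki and Urech \cite{LPU} proved that finitely generated groups of elliptic elements are bounded, over any field. This leaves the question of which unbounded groups occur. The least understood are the following.

\begin{definition}
A group of elliptic elements is \emph{wild} if it is unbounded and preserves no rational fibration.
\end{definition}

Wright \cite{Wri} constructed unbounded groups isomorphic to groups of roots of unity, and Lamy \cite{Lam01} showed that some of them are wild.

Our description of wild groups uses two algebraic groups. Let $D_2$ be the torus of diagonal maps $(\alpha x,\beta y)$, and put
\[
P=\PGL_2(k)\times\PGL_2(k),\qquad R=D_2\rtimes\langle (y,x),\,(1/x,1/y)\rangle .
\]
Each preserves two \emph{standard fibrations}: $x$ and $y$ for $P$, and $xy$ and $x/y$ for $R$. We call a subgroup of $\PGL_2(K)$ \emph{thin} if all its non-trivial elements have the same fixed points in $\p^1(\overline K)$. Equivalently, over $\overline K$ it is unipotent or lies in a torus.

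\begin{definition}
A group $H$ is \emph{admissible} if either $H\subset P$ and the kernels $H_x,H_y$ are thin, or $H\subset R$ and the kernels $H_{xy},H_{x/y}$ lie in $D_2$.
\end{definition}

\begin{theorem}\label{main}
Let $k$ be algebraically closed, of any characteristic. A subgroup $G\subset\Cr_2(k)$ consists of elliptic elements if and only if, after conjugation, one of the following holds.
\begin{enumerate}
\item $G$ is bounded.
\item $G$ consists of maps $(ax+b,\,cy+r(x))$ with $r\in k[x]$.
\item For some $m\in\{0,1\}$, $G$ consists of maps $(ax,\,cy+r(x))$ and $(a/x,\,cx^my+r(x))$ with $r\in k[x,x^{-1}]$.
\item $G\subset\J$, its base group is torsion, and its kernel lies in one of the groups
\begin{gather*}
\{(x,\,cy+r)\mid c\in k^*,\ r\in k(x)\},\qquad \{\id,\,(x,x/y)\},\\
\{\id\}\cup\Big\{\Big(x,\frac{ry+x}{y+r}\Big)\ \Big|\ r\in k(x)\Big\}\quad(\text{only if }\car k=2).
\end{gather*}
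\item $G$ is locally finite, and each finite subgroup of $G$ is conjugate to an admissible group.
\end{enumerate}
Here $a,c\in k^*$ and $b\in k$. In particular, every wild group satisfies {\rm(5)}.
\end{theorem}

\subsection{Wild groups}
Admissible groups are bounded. Nevertheless, they give rise to wild groups through the limit process that underlies Wright's examples.

\begin{definition}
Let $G,H\subset\Cr_2(k)$ be locally finite. We say that $G$ is a \emph{limit of conjugates} of $H$ if there is an isomorphism $H\to G$ whose restriction to each finite subgroup is the conjugation by some element of $\Cr_2(k)$.
\end{definition}

\begin{theorem}\label{limits}
\leavevmode
\begin{enumerate}
\item Every countably infinite admissible torsion group has a limit of conjugates that is wild.
\item If $\car k=0$, every wild group is a limit of conjugates of a countably infinite admissible torsion group.
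\item If $k$ is uncountable, of any characteristic, every countable wild group is isomorphic to an admissible torsion group.
\end{enumerate}
\end{theorem}

In characteristic zero the list can be made explicit. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. For $a\in\Z_{(2)}$, the sign $(-1)^a$ is given by the parity of the numerator. Consider three groups of affine maps of the plane $\Q^2$ with coordinates $(s,t)$:
\begin{align*}
\E_1&=\{\pm(s,t)+(a,b)\mid a,b\in\Q\},\\
\E_2&=\{(s+a,\ (-1)^at+b)\mid a\in\Z_{(2)},\ b\in\Q\},\\
\E_3&=\{((-1)^bs+a,\ (-1)^at+b)\mid a,b\in\Z_{(2)}\}.
\end{align*}
They are increasing unions of wallpaper groups of types $p2$, $pg$ and $pgg$.

\begin{theorem}\label{types}
Let $\car k=0$. An abstract group is isomorphic to a wild subgroup of $\Cr_2(k)$ if and only if it is infinite and embeds into $\E_i/\Lambda$, for some $i\in\{1,2,3\}$ and some normal subgroup $\Lambda\simeq\Z^2$ of $\E_i$ consisting of translations.
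\end{theorem}

\begin{corollary}\label{four}
If $\car k=0$, every wild group has a normal subgroup that embeds into $(\Q/\Z)^2$, with quotient embedding into $(\Z/2\Z)^2$. In particular it is metabelian and has an abelian subgroup of index at most $4$. The bound $4$ is optimal.
\end{corollary}

\begin{example}
If $\car k=p>0$, the diagonal copy of $\PGL_2(\overline{\mathbb F}_p)$ in $P$ has trivial kernels. By Theorem \ref{limits}, this simple group is isomorphic to a wild group.
\end{example}

\begin{remark}
In positive characteristic, we determine the isomorphism types of wild groups only for countable groups over uncountable fields. We do not decide, in any characteristic, when two limits of conjugates are conjugate.
\end{remark}

\subsection{Torsion subgroups}
Theorem \ref{limits}(2) has no analogue for the torsion groups in case (4) of Theorem \ref{main}.

\begin{proposition}\label{dicyclic}
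If $\car k=0$, then $\J$ has a torsion subgroup that is not isomorphic to any bounded subgroup of $\Cr_2(k)$.
\end{proposition}

This contradicts the first assertion of \cite[Theorem 1.5]{Ure}, by which every torsion subgroup of $\Cr_2(\mathbb C)$ would be isomorphic to a bounded one. Theorem \ref{limits} shows that the assertion does hold for wild groups. Our proofs use neither that assertion nor Theorem \ref{urech}.

\subsection{Methods and earlier work}
A wild group fixes an isotropic class $\xi$ in the Picard--Manin space, as in Cantat's work \cite{Can}. Our main step is to apply the classical Noether--Fano method and equivariant elementary links (see \cite{DI}) to $\xi$, in place of a linear system. For each finitely generated subgroup, this yields two invariant fibrations with thin kernels. Furter and Hed\'en \cite{FH} use equivariant links for a related purpose: they show that certain finite groups commute with no loxodromic element.

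From \cite{Ure} we take two ideas: to consider Zariski closures of maximal dimension, and to use Malcev's compactness argument. The trees in Section \ref{trees} are the factors of the Jonqui\`eres complex of \cite{LPU}. Iterated conjugation by centralizing elements goes back to \cite{Wri}. For the extension of Cantat's results to positive characteristic, see \cite{Lam}.

\section{Preliminaries}

\subsection{The Picard--Manin space}
We refer to \cite{Can,CL} for this construction. A \emph{model} is a smooth projective surface $X$ with a birational map to $\p^2$. By \emph{coordinates} we mean any two generators of the function field. The group $\Cr_2(k)$ acts on a real Hilbert space, preserving an intersection form of signature $(1,\infty)$. Given a model $X$, each vector can be written
\[
v=v_X-\sum_p m_pe_p,\qquad v_X\in\NS(X)\otimes\mathbb R,\qquad v^2=v_X^2-\sum_p m_p^2,
\]
where $p$ runs over the points of $X$ and the points infinitely near to them. We call $m_p$ the \emph{multiplicity} of $p$. If $\ell$ is the class of a line, then $\deg g=g\ell\cdot\ell$.

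Let $\CC=\{v\mid v^2\geq0,\ v\cdot\ell>0\}$. The signature gives, for $u,v,w\in\CC$:
\begin{enumerate}
\item[(L1)] $u\cdot v>0$, unless $u$ and $v$ are isotropic and proportional;
\item[(L2)] $(u\cdot v)\,w^2\leq2(u\cdot w)(v\cdot w)$;
\item[(L3)] if $w^2>0$, each set $\{v\in\CC\mid v\cdot w\leq C\}$ is bounded in norm.
\end{enumerate}
The fibres of a rational fibration $\pi$ define an isotropic class $F_\pi\in\CC$. For $\pi\neq\pi'$, the number $F_\pi\cdot F_{\pi'}$ is a positive integer.

\begin{lemma}\label{converge}
Let $\eta,L_n\in\CC$ with $\eta^2=0$ and $L_n^2=1$. If $L_n\cdot\eta$ is constant and $d_n=L_n\cdot\ell\to\infty$, then $L_n/d_n$ converges in norm to $\eta/(\eta\cdot\ell)$.
\end{lemma}

\begin{proof}
Assume $\eta\cdot\ell=1$. The difference lies in the negative definite space $\ell^\perp$, and its square is $d_n^{-2}-2(L_n\cdot\eta)/d_n$.
\end{proof}

\subsection{Bounded groups}\label{bounded}
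\begin{theorem}[{\cite[Theorem 1.1]{LPU}}]\label{lpu}
Over any field, a finitely generated group of elliptic elements of the plane Cremona group is bounded.
\end{theorem}

A \emph{$\Gamma$-model} is a model $X$ on which the group $\Gamma$ acts by automorphisms. Its \emph{rank} is the rank of $\NS(X)^\Gamma$. We use the following standard facts.

A bounded group $\Gamma$ has a $\Gamma$-model (see \cite[Section 1.1]{LPU}), and its Zariski closure $\overline\Gamma$ is a bounded linear algebraic group \cite{BF}. Conversely, an elliptic automorphism of a model $X$ has a power that fixes an ample class, so it has finite order on $\NS(X)$ by the Hodge index theorem. Torsion subgroups of $\GL_n(\Z)$ are finite. Hence a group of elliptic automorphisms of $X$ acts on $\NS(X)$ through a finite group, fixes an ample class, and is bounded.

The equivariant minimal model program \cite{Isk,DI} therefore applies to a bounded group. It ends with a del Pezzo surface of rank $1$ or a conic bundle of rank $2$. In the latter case, the two components of each singular fibre are exchanged by some element of the group. By the relative program, every invariant rational fibration is realized by a conic bundle of rank $2$.

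Finally, every torus in $\Cr_2(k)$ acts on a minimal rational surface, so it is conjugate to a subtorus of $D_2$. The normalizer of $D_2$ is $D_2\rtimes\GL_2(\Z)$.

\subsection{The invariant class}
\begin{lemma}\label{xi}
An unbounded group $G$ of elliptic elements preserves exactly one ray in $\CC$. Its generator $\xi$ with $\xi\cdot\ell=1$ is isotropic and fixed by $G$. It is the limit of $g_n\ell/\deg g_n$ whenever $g_n\in G$ and $\deg g_n\to\infty$.
\end{lemma}

\begin{proof}
The set $\{v\in\CC\mid v\cdot\ell=1\}$ is a translate of the unit ball of $\ell^\perp$, so it is weakly compact. By Theorem \ref{lpu}, the fixed points in it of a finitely generated subgroup form a non-empty closed convex set. By compactness, $G$ has a fixed point.

Let $\eta$ span any invariant ray. Each $g\in G$ fixes some $w\in\CC$ with $w^2>0$. Since $\eta\cdot w>0$, it follows that $g\eta=\eta$. Thus $g\ell\cdot\eta$ does not depend on $g$. By (L3), $\eta$ is isotropic. Lemma \ref{converge} gives the last assertion, and with it the uniqueness.
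\end{proof}

Write $\xi=\xi_X-\sum m_pe_p$. Since $\xi$ is a limit of multiples of classes $g\ell$, the class $\xi_X$ is nef on every model. In particular, $0\leq m_q\leq m_p$ if $q$ is infinitely near to $p$. Likewise, the multiplicities of distinct points of an irreducible curve $C\subset X$ add up to at most $\xi_X\cdot C$. Moreover,
\begin{equation}\label{noether}
\sum m_p^2=\xi_X^2,\qquad \sum m_p\leq-K_X\cdot\xi_X .
\end{equation}
The inequality follows from Fatou's lemma, because the multiplicities of $g\ell$ add up to $-K_X\cdot(g\ell)_X-3$.

\section{Finitely generated subgroups of wild groups}

This section is devoted to the following statement.

\begin{proposition}\label{local}
Every finitely generated subgroup of a wild group is conjugate to an admissible group.
\end{proposition}

We fix a wild group $G$ with invariant class $\xi$. Throughout the section we assume, for a contradiction, that $\Gamma\subset G$ is finitely generated and \emph{not} conjugate to an admissible group. Admissibility passes to subgroups and $G$ is infinite. So we may enlarge $\Gamma$ until its order, possibly infinite, exceeds that of the Weyl group $W(E_8)$. The automorphism group of a del Pezzo surface of degree at most $5$ embeds into $W(E_8)$. Hence \emph{every del Pezzo $\Gamma$-model has degree at least $6$}.

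On a $\Gamma$-model of rank $2$, a combination with positive coefficients of two non-proportional invariant nef classes is ample. Indeed, it remains nef after subtracting a small invariant ample class.

\subsection{Maximal orbits}
\begin{lemma}\label{nf}
Let $X$ be a model and $a>0$. Suppose that $\xi_X=-aK_X$, or that $\xi_X=-aK_X+bF$, where $b\geq0$ and $F$ is the fibre class of a conic bundle on $X$. Then some point $p\in X$ has $m_p>a$.
\end{lemma}

\begin{proof}
Put $b=0$ in the first case. If the conclusion fails, all multiplicities are at most $a$, and \eqref{noether} gives
\[
\xi_X^2=\sum m_p^2\leq a\sum m_p\leq-aK_X\cdot\xi_X=\xi_X^2-2ab .
\]
So $b=0$ and each $m_p$ is $0$ or $a$. Blowing up the finitely many points of multiplicity $a$, we obtain a model $Y$ with $\xi=-aK_Y$.

Let $g\in G$ and let $\sigma,\tau\colon Z\to Y$ be its minimal resolution. As $g$ fixes $\xi$, we have $\sigma^*K_Y=\tau^*K_Y$. If $g\notin\Aut(Y)$, then $\tau$ contracts a $(-1)$-curve $E$, and $(K_Z-\sigma^*K_Y)\cdot E=-1$. The divisor $K_Z-\sigma^*K_Y$ is effective and $\sigma$-exceptional, so $\sigma$ also contracts $E$. This contradicts minimality. Hence $G\subset\Aut(Y)$, and $G$ is bounded by Section \ref{bounded}, which is absurd.
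\end{proof}

On a del Pezzo $\Gamma$-model $X$ of rank $1$ we have $\xi_X=-cK_X$ with $c>0$. We call a $\Gamma$-orbit in $X$ \emph{maximal} if its points have multiplicity greater than $c$. Maximal orbits exist by Lemma \ref{nf} and are finite by \eqref{noether}. If $X=\p^2$, we write $d$ for the degree of $\xi_X$, so that the threshold is $d/3$. We put $Q=\p^1\times\p^1$.

\begin{lemma}\label{rankone}
A del Pezzo $\Gamma$-model of rank $1$ is $\p^2$ or $Q$, and its maximal orbits have at most two points.
\end{lemma}

\begin{proof}
Let $\sigma\colon Y\to X$ be the blow-up of a maximal orbit $O$ of multiplicity $m$. Then
\[
-cK_Y=\frac cm\,\xi_Y+\Big(1-\frac cm\Big)\sigma^*\xi_X
\]
is ample, so $K_X^2-|O|\geq6$. The blow-up of $\p^2$ in one or two points never has rank $1$. Thus $X=Q$ and $|O|\leq2$, or $X=\p^2$ and $|O|\leq3$.

Suppose $|O|=3$. The points are not collinear, as $Y$ is del Pezzo. The quadratic map based at $O$ leads to another $\Gamma$-model $\p^2$, in which $\Gamma$ permutes the vertices $A,B,C$ of a triangle transitively. The new degree is $2d-3m$, and the vertices have multiplicity $d-2m<(2d-3m)/3$. So this plane has a maximal orbit $O'$ disjoint from the vertices, with $|O'|\leq3$. Either $O'$ has a point off the triangle, or it has points $A'\in BC$ and $B'\in CA$. In both cases $O'\cup\{A,B,C\}$ contains four points in general position; in the second, take $A,B,A',B'$. Hence $|\Gamma|\leq6!$, a contradiction.
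\end{proof}

\begin{lemma}\label{corners}
Let $Q$ be a $\Gamma$-model of rank $1$ and $\Sigma\subset Q$ an invariant set with $2\leq|\Sigma|\leq4$. Then both projections of $\Sigma$ have exactly two elements.
\end{lemma}

\begin{proof}
Since $\Gamma$ exchanges the rulings, the projections have the same cardinality $e$, and $2\leq e\leq4$. If $e\geq3$, then $|\Gamma|\leq2\cdot24^2$.
\end{proof}

The following condition on coordinates $(x,y)$ will occur several times. It implies $\Gamma\subset R$.
\begin{enumerate}
\item[(M)] $\Gamma$ consists of maps $(\alpha x,\beta y)$ and $(\alpha y,\beta x)$, and the second kind occurs.
\end{enumerate}

\begin{lemma}\label{origin}
If {\rm(M)} holds, the origin is the only fixed point of $\Gamma$ in the projective plane with affine coordinates $(x,y)$.
\end{lemma}

\begin{proof}
A second fixed point gives an invariant line through the origin. It is not an axis, so after rescaling it is $x=y$. Then $\alpha=\beta$ for all elements. In the coordinates $(s,v)=(x+y,x/y)$ the elements become $(\alpha s,v^{\pm1})$. This is an admissible subgroup of $P$, contrary to our assumption.
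\end{proof}

\begin{lemma}\label{pair}
Let $\p^2$ be a $\Gamma$-model with a maximal orbit $\{p_1,p_2\}$ of two points, of multiplicity $m$. Then {\rm(M)} holds in suitable affine coordinates on the complement of the line $p_1p_2$. On the quadric $Q$ with these coordinates, $2c=d-m$ and the point $(\infty,\infty)$ is not maximal.
\end{lemma}

\begin{proof}
Blow up $p_1,p_2$ and contract the line $p_1p_2$ to a point $q$. This gives a $\Gamma$-model $Q$ of rank $1$, with $2c=d-m$ and $m_q=d-2m<c$. Apply Lemma \ref{corners} to the union of $q$ and a maximal orbit. Choose coordinates in which both projections of this set are $\{0,\infty\}$ and $q=(\infty,\infty)$. Since $\Gamma$ fixes $q$ and preserves $\{0,\infty\}^2$, condition (M) holds.
\end{proof}

\begin{lemma}\label{exists}
The group $\Gamma$ preserves a rational fibration.
\end{lemma}

\begin{proof}
We may assume that there is a del Pezzo $\Gamma$-model $X$ of rank $1$. Let $O$ be a maximal orbit. If $X=\p^2$, take the lines through $O$ if $|O|=1$, and the fibration $x/y$ from Lemma \ref{pair} if $|O|=2$. If $X=Q$ and $|O|=1$, projection from $O$ leads back to $\p^2$. If $X=Q$ and $|O|=2$, then $O=\{(0,0),(\infty,\infty)\}$ in suitable coordinates by Lemma \ref{corners}, and $x/y$ is invariant.
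\end{proof}

\subsection{Partners}
The \emph{height} of a $\Gamma$-invariant rational fibration $\pi$ is $\hgt(\pi)=\xi\cdot F_\pi$. It is positive by (L1), because $G$ does not preserve $\pi$.

Two invariant rational fibrations are \emph{partners} if, in suitable coordinates, they are $x$ and $y$, or they are $xy$ and $x/y$ and $\Gamma\subset R$. We speak of partners of \emph{type $P$} and of \emph{type $R$}. In the first case $\Gamma\subset P$. The relation is symmetric, since $(x,1/y)$ normalizes $R$ and exchanges its standard fibrations.

\begin{lemma}\label{reduce}
Every invariant rational fibration $\pi$ is a conic bundle on a del Pezzo $\Gamma$-model $X$ of rank $2$ such that
\[
\xi_X=-aK_X+bF_\pi,\qquad 2a=\hgt(\pi),\qquad b<0,\qquad m_p\leq a\ \text{ for all }p .
\]
\end{lemma}

\begin{proof}
Start with any conic bundle $X$ of rank $2$ realizing $\pi$. Then $\xi_X=-aK_X+bF_\pi$ with $2a=\hgt(\pi)$. The class $\xi_X$ has degree $2a$ on smooth fibres and degree $a$ on components of singular fibres. Hence the points of $X$ with $m_p>a$ lie on distinct smooth fibres. They form a finite invariant set.

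Perform the elementary transformation at this set. It replaces each of these multiplicities by $2a-m_p<a$ and leaves the others unchanged. So the number of points of multiplicity greater than $a$, infinitely near ones included, decreases. After finitely many steps there are none. Then $b<0$ by Lemma \ref{nf}, and $-aK_X=\xi_X-bF_\pi$ is ample.
\end{proof}

\begin{lemma}\label{descent}
Every invariant rational fibration $\pi$ has a partner of smaller height.
\end{lemma}

\begin{proof}
Take $X,a,b$ from Lemma \ref{reduce}. The degree of $X$ is at least $6$. It is not $7$, because there one component of the singular fibre is invariant under all automorphisms. Three cases remain.

\textbf{Case 1.} $X=Q$. The other ruling has height $2a+b<2a$.

\textbf{Case 2.} $X$ is the blow-up of a point $o\in\p^2$. Then $d=3a+b$ and $m_o=a+b<d/3$, and we have $2d/3<2a$. Let $O$ be a maximal orbit in $\p^2$, of multiplicity $m$. It does not contain $o$, so $d/3<m\leq a$.

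If $O$ is a point, the lines through it form a partner of type $P$, of height $d-m<2a$.

Otherwise apply Lemma \ref{pair}. By Lemma \ref{origin}, $o$ is the origin, so $\pi=x/y$. On $Q$ we have $2c=d-m\geq2a+b>2m_o$. Thus neither $(0,0)$ nor $(\infty,\infty)$ is maximal. Apply Lemma \ref{corners} to these two points together with a maximal orbit. It shows that this orbit is $\{(0,\infty),(\infty,0)\}$. If $\nu>c$ is its multiplicity, then
\[
\hgt(xy)=4c-2\nu<2c=d-m<2a .
\]

\textbf{Case 3.} $X$ has degree $6$. In suitable coordinates, $X$ is the blow-up of $Q$ at $(0,\infty)$ and $(\infty,0)$, and $\pi=xy$. The automorphisms of $X$ preserving $\pi$ form the group $R$. So $x/y$ is a partner of $\pi$, and we show that $\hgt(x/y)<2a$.

Some element of $\Gamma$ exchanges the components of the fibre $xy=0$, so it has the form $(\alpha y,\beta x)$. Hence $Q$ is a $\Gamma$-model of rank $1$, with $2c=2a+b<2a$. The two blown-up points have multiplicity $\nu=a+b<c$. By Lemma \ref{corners}, a maximal orbit is contained in $\{(0,0),(\infty,\infty)\}$. Let $\mu>c$ be its multiplicity. If it consists of both points, then $\hgt(x/y)=4c-2\mu<2c<2a$.

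Otherwise we may assume, using $(1/x,1/y)$, that it is $\{(\infty,\infty)\}$. Then (M) holds. In the plane with affine coordinates $(x,y)$ we have $d=4c-\mu<3c$. The points $p_1,p_2$ at infinity of the axes have multiplicity $m=2c-\mu<d/3$. Let $O'$ be a maximal orbit of this plane, of multiplicity $m'$. It contains neither $p_1$ nor $p_2$.

If $O'$ is a point, it is the origin by Lemma \ref{origin}, and $\hgt(x/y)=d-m'<2d/3<2c<2a$.

If $O'$ has two points, the line through them is the line at infinity, since otherwise the two lines would meet in a second fixed point. So $2m+2m'\leq d$, which gives $m<d/6$. The points $(0,\infty),(\infty,0)$ of $Q$ are infinitely near to $p_1,p_2$, so $\nu\leq m$. As $2c=d-m$, we obtain
\[
2a=4c-2\nu\geq2d-4m>d\geq\hgt(x/y).\qedhere
\]
\end{proof}

\begin{lemma}\label{rigid}
If $\Gamma_\pi$ is not thin, then $\pi$ has at most one partner.
\end{lemma}

\begin{proof}
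Put $K=\Gamma_\pi$ and let $t$ be a coordinate on the base. The determinant $\delta\colon K\to k(t)^*/k(t)^{*2}$ does not depend on the coordinate on the generic fibre.

If $\pi$ has a partner of type $P$, then $K\subset\PGL_2(k)$ and $\delta$ is trivial. If $\pi=t=xy$ has a partner of type $R$, then $K$ consists of maps $y\mapsto\zeta y$ and $y\mapsto\lambda t/y$. As $K$ is not thin, it contains non-trivial maps of both kinds, and $\delta(K)=\{1,t\}$. So all partners of $\pi$ have the same type.

Let $y$ and $y'=A(t)y$ be partners of type $P$, where $A\in\PGL_2(k(t))$. For $g\in K$, the element $A(t)gA(t)^{-1}$ is constant. So $A(t_0)^{-1}A(t_1)$ centralizes $K$ for general $t_0,t_1\in k$. The centralizer of $K$ in $\PGL_2(k)$ is finite. Otherwise it would contain a maximal torus or a maximal unipotent subgroup; these are their own centralizers, and $K$ would be thin. Hence $A$ is constant, and the two partners coincide.

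Now let $(x,y)$ and $(x',y')$ define partners of type $R$, and put $t=xy$, $t'=x'y'$. Then $t'$ is a M\"obius function of $t$ that equals $t$ modulo squares. So it is a constant multiple of $t^{\pm1}$. After changing $(x',y')$ by an element of $R$, we have $t'=t$. The fixed points of $\ker\delta$ on the generic fibre are $y\in\{0,\infty\}$, and also $y'\in\{0,\infty\}$. After exchanging $x'$ and $y'$ if necessary, $y'=f(t)y$. The map $y\mapsto\lambda t/y$ becomes $y'\mapsto\lambda f^2t/y'$, so $f$ is constant. Thus $x'/y'=f^{-2}x/y$ is the same fibration as $x/y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemmas \ref{exists} and \ref{descent}, there are invariant fibrations $\pi_0,\dots,\pi_3$ of strictly decreasing height such that consecutive ones are partners. By Lemma \ref{rigid}, $\pi_1$ and $\pi_2$ have thin kernels. If they are partners of type $P$, then $\Gamma$ is conjugate to an admissible group, a contradiction.

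So $\Gamma\subset R$, and both $\Gamma_{xy}$ and $\Gamma_{x/y}$ are thin. Since $\Gamma$ is not admissible, we may assume by symmetry that $\Gamma_{xy}\not\subset D_2$. After rescaling, $\tau=(y,x)\in\Gamma$. On the generic fibre of $t=xy$, the map $\tau$ fixes the points $y^2=t$, whereas diagonal maps fix $0$ and $\infty$. Hence $\Gamma_{xy}=\{\id,\tau\}$, and $\tau$ is central. Every element of $\Gamma$ therefore has one of the forms
\[
(\lambda x,\lambda y),\quad(\lambda y,\lambda x),\quad(\lambda/x,\lambda/y),\quad(\lambda/y,\lambda/x).
\]
If one of the last two occurs, then the last one does. It lies in $\Gamma_{x/y}$, and so does the non-trivial group $\Gamma\cap D_2$. This contradicts thinness. So only the first two forms occur. Then (M) holds and $\Gamma$ fixes the point at infinity of the line $x=y$, contradicting Lemma \ref{origin}.
\end{proof}

\section{Proof of Theorem \ref{main}}

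For a group $G$ of elliptic elements, let $\widehat G$ be the union of the closures $\overline\Gamma$ of its finitely generated subgroups. By Theorem \ref{lpu}, $\widehat G$ is again a group of elliptic elements.

\subsection{The wild case}
\begin{lemma}\label{torsion}
Every wild group $G$ is locally finite.
\end{lemma}

\begin{proof}
The group $\widehat G$ is wild too. By Proposition \ref{local}, the groups $\overline\Gamma$ have dimension at most $6$. Let $G^0$ be the neutral component of one of maximal dimension. It is also the neutral component of all larger ones. So $G^0$ is normal in $\widehat G$, and $\widehat G/G^0$ is torsion.

Let $S$ be a maximal torus of $G^0$ and $N$ its normalizer in $\widehat G$. Maximal tori are conjugate, so $\widehat G=G^0N$, and $N$ is unbounded. If $\dim S=2$, then $N$ is conjugate into $D_2\rtimes\GL_2(\Z)$. Its elements are elliptic, so its image in $\GL_2(\Z)$ is torsion, hence finite. Then $N$ is bounded, which is false. If $\dim S=1$, then $N$ preserves the rational fibration by $S$-orbits. By Lemma \ref{xi} applied to $N$, its class is proportional to the invariant class of $\widehat G$. Then $\widehat G$ preserves this fibration, which is false too.

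So $G^0$ is unipotent. In positive characteristic it follows that $G$ is torsion. In characteristic zero, suppose $G^0\neq1$. By Proposition \ref{local}, $G^0$ is conjugate into $P$, hence to a linear subspace of the group of translations of the affine plane. If it has dimension $1$, then $G$ preserves the fibration by its orbits. If it has dimension $2$, its normalizer is the affine group, and $G$ is bounded. Hence $G^0=1$, and again $G$ is torsion.

Finitely generated subgroups of $G$ are linear torsion groups, so they are finite by Schur's theorem.
\end{proof}

\subsection{Subgroups of the de Jonqui\`eres group}\label{trees}
For $z\in\p^1$, let $\OO_z\subset k(x)$ be the local ring and $v_z$ its valuation. Let $\T_z$ be the tree of homothety classes of $\OO_z$-lattices in $k(x)^2$, with base vertex $o_z=[\OO_z^2]$; see \cite[Chapter II]{Ser}. Its ends are the points of $\p^1$ over the completion of $k(x)$ at $z$.

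An element $g=(\gamma x,A(x)y)$ of $\J$ induces isometries $\T_z\to\T_{\gamma z}$, and
\[
\operatorname{dist}(o_{\gamma z},go_z)=v_z(\det A)-2\min_{i,j}v_z(A_{ij}).
\]
The sum $|g|$ of these numbers over all $z$ is twice the degree of the map $A\colon\p^1\to\p^3$. So a subgroup of $\J$ is bounded if and only if $|g|$ is bounded on it. We also use a result of Tits \cite{Tit}: if every element of a group acting on a tree has bounded orbits, then the group fixes a point or an end.

\begin{lemma}\label{nontorsionbase}
Let $G\subset\J$ be an unbounded group of elliptic elements whose base group is not torsion. Then $G$ is conjugate to a group as in {\rm(2)} or {\rm(3)} of Theorem \ref{main}.
\end{lemma}

\begin{proof}
For each finitely generated $\Gamma\subset G$, choose a $\Gamma$-model $X_\Gamma$ on which $x$ is a morphism. The automorphisms fixing a given ample class and the fibre class form an algebraic group. So $\overline\Gamma$ also acts on $X_\Gamma$, and it lies in $\J$.

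Choose $\Gamma_0$ such that the base group $B$ of the neutral component of $\overline{\Gamma_0}$ has maximal dimension. Then $B$ does not change when $\Gamma_0$ is enlarged. Hence $B$ is not torsion, and it is normalized by the base group of $\widehat G$. Its open orbit $\Omega$ is therefore $\widehat G$-invariant, and we may assume that $\Omega$ is $\p^1$, $k$ or $k^*$.

For $\Gamma\supset\Gamma_0$, the map $X_\Gamma\dashrightarrow X_{\Gamma_0}$ is $\overline{\Gamma_0}$-equivariant. Over a dense open subset of the base it is an isomorphism of $\p^1$-bundles, so by equivariance it is one over $\Omega$. Thus $\widehat G$ acts regularly on a $\p^1$-bundle over $\Omega$. As $G$ is unbounded, $\Omega\neq\p^1$, and we may identify this bundle with $\Omega\times\p^1$.

Let $G'\subset\widehat G$ be the subgroup, of index at most $2$, that fixes each point of $\p^1\setminus\Omega$. Only these points contribute to $|g|$. So $G'$ has unbounded orbits in $\T_z$ for some $z\notin\Omega$, and it fixes an end of $\T_z$. This end is a formal section $y=\phi(x)$, where $\phi$ is a Laurent series at $z$ or $\phi=\infty$.

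We claim that this section is rational. If $B$ is not unipotent, $G'$ contains a one-dimensional torus acting non-trivially on the base. It is conjugate in $\J$ to $\{(\lambda^ix,\lambda^jy)\}$ with $i\neq0$, and then $z\in\{0,\infty\}$. An invariant series satisfies $\phi(\lambda^ix)=\lambda^j\phi(x)$, so it has at most one term. If $B$ is unipotent, then $\car k=0$, and $G'$ contains an additive one-parameter group acting non-trivially on the base. It is conjugate in $\J$ to $\{(x+\lambda,y)\}$, and then $z=\infty$. An invariant series is constant. This proves the claim.

Choose the trivialization so that the invariant section is $y=\infty$. The elements of $G'$ are then $(\gamma x,\,e(x)y+r(x))$ with $e\in\OO(\Omega)^*$ and $r\in\OO(\Omega)$. The unit $e$ is constant. This is clear if $\Omega=k$. If $\Omega=k^*$, it holds because the iterates of $(ax,cx^my+r)$ have unbounded degree when $m\neq0$.

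A second $G'$-invariant section would be disjoint from the first over $\Omega$, since $B$ is transitive on $\Omega$. We could move it to $y=0$, and $G'$ would be bounded. So the section is unique, and $\widehat G$ preserves it. If $\Omega=k$, we are in case (2). If $\Omega=k^*$, the elements outside $G'$ are of the form $(a/x,cx^my+r)$. They all have the same $m$, since the product of two of them lies in $G'$. Conjugation by $(x,x^jy)$ replaces $m$ by $m-2j$, so we reach case (3).
\end{proof}

\begin{lemma}\label{torsionbase}
Let $G\subset\J$ be an unbounded group of elliptic elements. After conjugation in $\J$, its kernel $K$ lies in one of the groups listed in {\rm(4)} of Theorem \ref{main}.
\end{lemma}

\begin{proof}
We first show that $K$ fixes a point of $\p^1(\overline{k(x)})$. Suppose not. Fixed points of non-trivial elements are algebraic over $k(x)$, so $K$ fixes no end of any $\T_z$. Its fixed set $\Phi_z\subset\T_z$ is therefore non-empty.

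By Burnside's theorem, four elements of $K$ have lifts $A_1,\dots,A_4$ forming a basis of $M_2(k(x))$. Let $\varpi$ be a uniformizer at $z$. If the $A_i$ fix a vertex $[L]$, then $A_iL=\varpi^{e_i}L$ with $2e_i=v_z(\det A_i)$. So $\varpi^nM_2(\OO_z)L\subset L$ for some $n$ independent of $L$, and $[L]$ is within distance $n$ of $o_z$. Thus $\Phi_z$ is bounded; let $c_z$ be its circumcentre. For almost all $z$, the $A_i$ fix $o_z$ and we can take $n=0$, so $c_z=o_z$. As $K$ is normal, $G$ permutes the points $c_z$. Hence $|g|\leq2\sum_z\operatorname{dist}(o_z,c_z)$ for all $g\in G$, a contradiction.

So $K$ fixes a point $\theta$. If $\theta$ can be chosen in $\p^1(k(x))$, move it to $\infty$. The elements of $K$ become $(x,e(x)y+r(x))$, and $e$ is constant because they are elliptic. Otherwise $K\neq1$ and $\theta$ is quadratic over $k(x)$.

Suppose that $\theta$ is separable. For $A\in K$, the function $\operatorname{tr}(A)^2/\det A$ is constant, since at a pole $z$ the element $A$ would have unbounded orbits in $\T_z$. So the multiplier $\lambda$ of $A$ at $\theta$ lies in $k$. The multiplier at the Galois conjugate of $\theta$ equals both $\lambda$ and $\lambda^{-1}$. It follows that $\car k\neq2$ and $|K|=2$. We may write the involution as $(x,f(x)/y)$, with $f$ not a square. The points where $f$ has odd order form a non-empty set of even cardinality. It is preserved by the base group, which is infinite because $G$ is. So this set has two points, and after a change of coordinates $f=x$.

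If $\theta$ is inseparable, then $\car k=2$ and $\theta\in k(\sqrt x)$. An affine change of $y$ gives $\theta=\sqrt x$. The stabilizer of this point in $\PGL_2(k(x))$ is the third group of the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be an unbounded group of elliptic elements. If it preserves a rational fibration, Lemmas \ref{nontorsionbase} and \ref{torsionbase} give (2), (3) or (4). Otherwise Lemma \ref{torsion} and Proposition \ref{local} give (5).

Conversely, the maps in (2) and the maps of the first kind in (3) have iterates of bounded degree. The square of any map in (3) is of the first kind. In (4), each element has a power in the kernel, and this power is of the form $(x,cy+r)$ or is an involution. In (5), all elements have finite order. So in every case all elements are elliptic.
\end{proof}

\section{Proof of Theorem \ref{limits}}

\subsection{Centralizers}
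Let $H$ be an infinite admissible torsion group and $\Gamma\subset H$ a finite subgroup. Let $\pi,\pi'$ be the standard fibrations, in either order. By symmetry we may use coordinates $(t,y)$ with $\pi=t$, where $\pi'=y$ if $H\subset P$, and $\pi'=t/y^2$ if $H\subset R$. In these coordinates $H$ acts regularly on $\p^1\times\p^1$, respectively on $k^*\times\p^1$. Let $U$ be the set of points of the base whose orbit under $\Gamma/\Gamma_\pi$ is free and contained in $k^*$. Its complement is finite.

\begin{lemma}\label{twist}
Let $t_1,\dots,t_r\in U$ lie in distinct orbits. There is $j\in\Cr_2(k)$ that commutes with $\Gamma$, satisfies $\pi\circ j=\pi$, and contracts the fibres over $t_1,\dots,t_r$. Moreover, $\pi'\circ j$ is constant on these fibres and non-constant on almost all fibres of $\pi$.
\end{lemma}

\begin{proof}
We define a linear action of $\Gamma/\Gamma_\pi$ on a subalgebra $\mathcal A\subset M_2(k)$.

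Let $H\subset P$. If $\Gamma_\pi$ is trivial, put $\mathcal A=M_2(k)$. Otherwise let $\mathcal A$ be spanned by the lifts of the elements of $\Gamma_\pi$; by thinness it is commutative of dimension $2$. The group $\Gamma$ acts on $\mathcal A$ by conjugation through its second component, and $\Gamma_\pi$ acts trivially.

Let $H\subset R$. Its elements have the form $(\gamma t,\,e(t)y^{\epsilon})$ with $\epsilon=\pm1$, and admissibility gives $\epsilon=1$ on $\Gamma_\pi$. Let $\mathcal A$ be the algebra of diagonal matrices, and let the elements with $\epsilon=-1$ exchange the two entries.

In both cases, a birational map $j=(t,A(t)y)$ commutes with $\Gamma$ if the rational map $A\colon\p^1\dashrightarrow\mathcal A$ is equivariant. Choose $t_0\in U$ in a further orbit. Choose a polynomial map $B\colon k\to\mathcal A$ such that $B(t_0)$ is the identity, $B(t_i)$ has rank $1$ for $i\geq1$, and $B$ vanishes at the other points of these $r+1$ orbits. Put
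\[
A(t)=\sum_{\gamma\in\Gamma/\Gamma_\pi}\gamma\cdot B(\gamma^{-1}t).
\]
This map is equivariant, generically invertible, and of rank $1$ at $t_1,\dots,t_r$. The assertions follow.
\end{proof}

\begin{lemma}\label{push}
Let $\varphi\in\Cr_2(k)$ and $n\geq1$. There are $h\in H$ and $z\in\Cr_2(k)$, with $z$ commuting with $\Gamma$, such that $(\varphi z)h(\varphi z)^{-1}$ has degree greater than $n$ and preserves no rational fibration by curves of degree at most $n$.
\end{lemma}

\begin{proof}
The group $H_\pi\cap H_{\pi'}$ has order at most $2$. So we can order the standard fibrations in such a way that $H/H_\pi$ is infinite. Then at most two points of the base of $\pi$ have a finite $H$-orbit. Choose $t_1\in U$ with infinite orbit, and let $j$ be given by Lemma \ref{twist} with $r=1$. The fibration $\pi'\circ j$ is not $H$-invariant, for otherwise it would be constant on infinitely many fibres of $\pi$. Let $F$ be its class, and choose $h\in H$ with $hF\neq F$. Then $F\cdot hF>0$.

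Now apply Lemma \ref{twist} with $\pi$ and $\pi'$ exchanged and $r\to\infty$. The resulting maps $j_r$ contract more and more curves, so their degrees tend to infinity. The maps $z_r=j^{-1}j_rj$ commute with $\Gamma$ and fix $F$. Put $L_r=(\varphi z_r)^{-1}\ell$. Then $C=L_r\cdot F$ does not depend on $r$, and $d_r=L_r\cdot\ell\to\infty$. By Lemma \ref{converge}, $L_r/d_r\to F/(F\cdot\ell)$. Therefore
\[
\deg\big((\varphi z_r)h(\varphi z_r)^{-1}\big)=L_r\cdot hL_r\longrightarrow\infty .
\]

Suppose that, for infinitely many $r$, this conjugate preserves a rational fibration by curves of degree at most $n$. Then $h$ fixes the class $N_r$ of a rational fibration with $N_r\cdot L_r\leq n$. By (L2), we have $N_r\cdot hF=N_r\cdot F\leq2nC$. Since $(F+hF)^2>0$, the $N_r$ are bounded in norm by (L3). Hence
\[
\frac{N_r\cdot F}{F\cdot\ell}=\frac{N_r\cdot L_r}{d_r}+o(1)\longrightarrow0 .
\]
But $N_r\neq F$, as $h$ does not fix $F$, so $N_r\cdot F\geq1$. This contradiction shows that $z=z_r$ works for large $r$.
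\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem \ref{limits}]
(1) Write $H=\{g_1,g_2,\dots\}$. It is locally finite by Schur's theorem. Put $\Gamma_0=1$ and $\varphi_0=\id$. For $n\geq1$, apply Lemma \ref{push} to $\Gamma_{n-1}$, $\varphi_{n-1}$ and $n$, and set
\[
\varphi_n=\varphi_{n-1}z,\qquad\Gamma_n=\langle\Gamma_{n-1},h,g_n\rangle .
\]
The conjugations by $\varphi_n$ and $\varphi_{n-1}$ agree on $\Gamma_{n-1}$. So $G=\bigcup_n\varphi_n\Gamma_n\varphi_n^{-1}$ is a limit of conjugates of $H$. For every $n$, it contains an element of degree greater than $n$ that preserves no rational fibration by curves of degree at most $n$. Hence $G$ is wild.

(3) Let $G$ be any wild group. By Theorem \ref{main}, it is locally finite, and each finite subgroup $\Gamma$ has an embedding $\iota_\Gamma$ into $P$ or $R$ that is a conjugation and has admissible image. Since the finite subgroups form a directed set, the same group $L\in\{P,R\}$ can be used for all of them.

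Take an ultrafilter on this directed set that contains all the sets $\{\Gamma\mid g\in\Gamma\}$. Let $k'$ be the corresponding ultrapower of $k$, an algebraically closed field. The $\iota_\Gamma$ define an embedding $G\to L(k')$. Its image is admissible, because admissibility is a first-order condition on pairs of elements. If $G$ is countable, the image is defined over a countable algebraically closed subfield of $k'$. If $k$ is uncountable, this subfield embeds into $k$.

(2) Let $\car k=0$. We have just embedded $G$ into a linear group over $k'$. By the Jordan--Schur theorem, $G$ has an abelian subgroup of finite index. This subgroup is diagonalizable, with roots of unity as eigenvalues. So $G$ is countable, and it is an increasing union of finite groups $\Gamma_n$.

Let $\Sigma_n$ be the set of $L$-conjugacy classes of embeddings $\Gamma_n\to L$ that have admissible image and are given by conjugation in $\Cr_2(k)$. It is non-empty. It is finite, because in characteristic zero there are only finitely many conjugacy classes of homomorphisms from a finite group to a linear algebraic group, by Weil's rigidity theorem \cite{Wei}. So the inverse limit of the $\Sigma_n$ under restriction is non-empty. Take an element of it. Conjugating in $L$, we can choose its representatives inductively so that each extends the previous one. Their union is an isomorphism from $G$ to an admissible group, and it is a conjugation on each finite subgroup.
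\end{proof}

\section{Isomorphism types in characteristic zero}

In this section $\car k=0$, and $\mu\simeq\Q/\Z$ is the group of roots of unity. By a \emph{reflection} we mean an affine map of $\Q^2$ that has a fixed point and whose linear part has eigenvalues $1$ and $-1$. The groups $\E_i$ contain no reflections.

\begin{proof}[Proof of Theorem \ref{types}]
Consider first a quotient $\E_i/\Lambda$. It acts faithfully on $\Q^2/\Lambda\simeq\mu^2$, so it is a countable torsion subgroup of $\mu^2\rtimes\GL_2(\Z)\subset\Cr_2(k)$. An involution of determinant $-1$ in $\GL_2(\Z)$ is conjugate to a diagonal matrix or to the exchange of the two coordinates. For a suitable basis of $\Lambda$, our group therefore lies in $P$ or in $R$. A non-diagonal element in the kernel of a standard fibration would fix a point of $\mu^2$, so it would lift to a reflection in $\E_i$. Hence $\E_i/\Lambda$ is admissible. By Theorem \ref{limits}(1), its infinite subgroups are isomorphic to wild groups.

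For the converse, by Theorem \ref{limits}(2), it suffices to embed an infinite admissible torsion group $H$ into some $\E_i/\Lambda$.

\textbf{Step 1.} Suppose $H\subset P$. Let $H_1,H_2$ be its projections, and $K_1,K_2$ its intersections with the two factors. If $K_i\neq1$, then $K_i$ lies in a torus, and $H_i$ preserves its two fixed points.

Now suppose that, say, $K_1=1$. Recall that a torsion subgroup of $\PGL_2(k)$ preserves a pair of points unless it is $A_4$, $S_4$ or $A_5$. The group $H\simeq H_2$ is infinite, so it has an abelian subgroup of index at most $2$. So does its quotient $H_1$, which therefore preserves a pair of points.

We may thus assume that $H$ normalizes $D_2$ and that both kernels lie in $D_2$. If $H\subset R$, this holds by definition. In both cases $H\subset D_2\rtimes W$, where $W=\{\pm1,\pm w\}$ and $w$ is an involution of determinant $-1$. No element of $H$ with linear part $\pm w$ fixes a point of $D_2$, since it would lie in one of the kernels.

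\textbf{Step 2.} The quotient $D_2/\mu^2$ is a $\Q$-vector space. The torsion group $H$ acts on it through a finite group of affine maps, which has a fixed point. After conjugation by an element of $D_2$, we have $H\subset\mu^2\rtimes W$.

Write $\mu^2=\Q^2/\Lambda$, and let $\widetilde H\subset\Q^2\rtimes W$ be the preimage of $H$. Then $H=\widetilde H/\Lambda$, and $\widetilde H$ contains no reflection. In coordinates that diagonalize $w$, its elements are of the form $(\pm s+a,\pm t+b)$.

\textbf{Step 3.} If all linear parts are $\pm1$, then $\widetilde H\subset\E_1$. Otherwise, after exchanging and rescaling the coordinates, $\widetilde H$ contains a map $(s+1,-t+b)$. Consider the subgroup of elements $(s+a,\epsilon t+b)$. As there are no reflections, $\epsilon$ is a function of $a$. It is a homomorphism with $\epsilon(1)=-1$. For $a=m/n$ in lowest terms we get $\epsilon(a)^n=(-1)^m$. So $n$ is odd and $\epsilon(a)=(-1)^a$. If this subgroup is all of $\widetilde H$, then $\widetilde H\subset\E_2$.

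In the remaining case all four linear parts occur. After rescaling $t$, the same argument shows that the elements $(\epsilon s+a,t+b)$ satisfy $b\in\Z_{(2)}$ and $\epsilon=(-1)^b$. In particular, the translations of $\widetilde H$ lie in $\E_3$. Moving the origin preserves these properties, so we may assume that $\widetilde H$ contains $\rho=(1-s,1-t)\in\E_3$. If $g=(s+a,-t+b)\in\widetilde H$, then $a$ is odd. Also $\rho g=(-s+1-a,\,t+1-b)$, so $b$ is even. Hence $g\in\E_3$. These elements generate $\widetilde H$, so $\widetilde H\subset\E_3$.

In each case the linear parts of $\E_i$ are, up to sign, those of $\widetilde H$. So $\Lambda$ is normal in $\E_i$, and $H\subset\E_i/\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
The translations form the required normal subgroup. In $\E_3/2\Z^2$ they form a divisible subgroup of index $4$ that is its own centralizer. Every subgroup of finite index contains it, so it is the only abelian subgroup of finite index.
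\end{proof}

\begin{proof}[Proof of Proposition \ref{dicyclic}]
Let $H=\langle\mu^2,\sigma\rangle$ be the extension of $\Z/2\Z$ by $\mu^2$ in which $\sigma$ acts on $\mu^2$ by inversion and $\sigma^2=(1,-1)$. For even $n$, let $\mu_n$ be the group of $n$-th roots of unity, and put $H_n=\langle\mu_n^2,\sigma\rangle$ and $f_n=x^n-x^{-n}$. The map $\sigma_n=(1/x,f_n(x)/y)$ inverts $\mu_n^2\subset D_2$, and its square is $(x,-y)$. So $\sigma\mapsto\sigma_n$ defines an embedding $H_n\to\J$.

If $n$ divides $n'$, then $f_{n'}/f_n$ is a polynomial in $x^n+x^{-n}$. Factor it, using
\[
x^n+x^{-n}-\alpha-\alpha^{-1}=-\alpha^{-1}(x^n-\alpha)(x^{-n}-\alpha).
\]
This gives $f_{n'}/f_n=\psi(x^n)\psi(x^{-n})$ for some polynomial $\psi$. The map $(x,\psi(x^n)y)$ commutes with $\mu_n^2$ and conjugates $\sigma_n$ to $\sigma_{n'}$. After successive conjugations, the embeddings for $n=2!,3!,\dots$ therefore extend each other. They define an embedding $H\to\J$.

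Suppose that $H$ is realized as a bounded group. The closure of $\mu^2$ is then diagonalizable, and it is connected because $\mu^2$ is divisible. It contains $(\Z/2\Z)^2$, so it is a torus of dimension $2$, which we may take to be $D_2$. Since $\sigma$ inverts $D_2$, it has the form $(\alpha/x,\beta/y)$. Then $\sigma^2=\id$, a contradiction.
\end{proof}

\end{document}
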